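# A 2-Approximation for Monotone Moldable Job Scheduling on Uniform Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

A moldable job may run on several machines at once. If the machines differ in speed, its processing time depends on the total speed it receives. The job is *monotone* if additional speed neither increases its time nor decreases its work.

Fotakis, Matuschke, and Papadigenopoulos obtained the best known makespan guarantees by rounding an assignment LP: (1) ratio $3$ for uniform machines, (2) ratio $7/3$ for restricted identical machines, and (3) ratio about $3.146$ for unrelated machines. The integrality gap of this LP remained open in all three models.

We give a polynomial-time $2$-approximation for each of the first two models, and we determine all three gaps. They are $2$, $2$, and $-W_{-1}(-e^{-2})\approx 3.1462$, where $W_{-1}$ is a branch of the Lambert W function. We also prove that the problem on uniform machines has no PTAS unless P = NP, in contrast to identical machines.

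**Keywords:** moldable jobs, uniform machines, approximation algorithms, integrality gap

## 1 Introduction

Parallel platforms often combine processors of different speeds. A scheduler then has to decide both how many processors a job receives and which ones. We study this problem in the model of Fotakis, Matuschke, and Papadigenopoulos [4].

An instance has a set $J$ of $n$ jobs and a set $M$ of $m$ machines. Machine $i$ has an integer speed $s_{ij}\ge 0$ for job $j$, and a set $S\subseteq M$ has speed $s_j(S)=\sum_{i\in S}s_{ij}$. At total speed $\sigma\ge1$, job $j$ takes time $t(j,\sigma)>0$ and has *work* $w(j,\sigma)=\sigma\, t(j,\sigma)$. The times are rationals of polynomial encoding length, given by an oracle.

**Assumption (monotony).** For every job $j$ and all $\sigma\le\sigma'$:

1. $t(j,\sigma)\ge t(j,\sigma')$,
2. $w(j,\sigma)\le w(j,\sigma')$.

The machines are *uniform* if $s_{ij}=s_i>0$ for all jobs, and *restricted identical* if all $s_{ij}\in\{0,1\}$. In the general case they are *unrelated*.

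A schedule gives each job $j$ a start time and a set $S_j$ of positive speed. It is *feasible* if:

- job $j$ occupies all machines of $S_j$ during one common interval of length $t(j,s_j(S_j))$, and
- jobs that share a machine do not overlap in time.

The goal is to minimize the makespan. We denote its optimal value by $OPT$.

### 1.1 Related Work

Several of the papers below use the word *malleable* for what we call moldable.

For identical machines, Turek, Wolf, and Yu [14] obtained ratio $2$ without monotony. Mounié, Rapine, and Trystram [12] reached $\frac32+\varepsilon$ for monotone jobs. The results of Jansen and Thöle [10] and of Jansen and Land [8] together give a PTAS. Among fast algorithms, Jansen and Ohnesorge [9] achieved about $1.4593+\varepsilon$. Edler, Jansen, and Ohnesorge [2] lowered this to $\frac{2\sqrt e}{2\sqrt e-1}+\varepsilon$ and extended it to CPU/GPU platforms.

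For sequential jobs, Hochbaum and Shmoys [7] gave a PTAS on uniform machines. Lenstra, Shmoys, and Tardos [11] gave a $2$-approximation on unrelated machines. Correa et al. [1] studied jobs that can be split into unsynchronized parts with setup times, and obtained ratio $1+\varphi\approx2.618$, where $\varphi$ is the golden ratio.

Fotakis et al. [4] introduced our model and the assignment LP of Section 1.3. Table 1 lists their bounds. Their main theorem for unrelated machines gives ratio $\frac{2e}{e-1}\approx3.164$, and they remark that tuning a threshold lowers it to about $3.146$. They later studied more general speed functions [5]. We know of no improvement of the bounds in the table, and of no earlier result that excludes a PTAS on uniform machines.

| Machines | Ratio in [4] | LP gap in [4] | Ratio, this work | LP gap, this work |
|---|---|---|---|---|
| Uniform | $3$ | $[2,\,3]$ | $2$ | $2$ |
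| Restricted identical | $7/3$ | $[2,\,7/3]$ | $2$ | $2$ |
| Unrelated | $\approx3.146$ | $[2.618,\,3.147]$ | unchanged | $-W_{-1}(-e^{-2})$ |

*Table 1. Monotone moldable job scheduling on non-identical machines.*

### 1.2 Our Contribution

Our main result is the following.

**Theorem 1.** Monotone moldable job scheduling on uniform machines has a deterministic polynomial-time $2$-approximation. The same holds for restricted identical machines.

No rounding of the assignment LP has a better guarantee against the LP bound. For unrelated machines, we show that the known rounding is already the best possible in this sense.

**Theorem 2.** The integrality gap of the assignment LP is exactly $2$ for uniform and for restricted identical machines. For unrelated machines it is exactly $\lambda^*=-W_{-1}(-e^{-2})\approx3.1462$, even if every job has constant work.

Equivalently, $\lambda^*$ is the unique solution of $\lambda-\ln\lambda=2$ with $\lambda>1$.

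Monotone moldable jobs on identical machines admit a PTAS, and so do sequential jobs on uniform machines. The combination does not.

**Theorem 3.** Unless P = NP, monotone moldable job scheduling on uniform machines has no polynomial-time approximation with ratio below $54/53$.

We build on the geometric argument with which Jansen and Ohnesorge [9] resolve their critical case. They try one job on every set of least loaded machines. If all attempts fail, the sorted loads lie above a hyperbola, and the resulting area contradicts a bound on the work. An integral of this kind also appears in [4]. We add three ingredients:

1. We rewrite the LP so that slow machines pay into common *pools*, from which parallel jobs draw their work.
2. We bound the area of a $k$-step staircase under the hyperbola. This shows that each job needs strictly less capacity than it draws, so every pool has a spare machine.
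3. Each pool obstructs at most one further job, and we move that job to the spare machine of the next faster pool. The LP objective ensures that the fastest pool obstructs no job.

The shift in the third step is in the spirit of the slot argument of Shmoys and Tardos [13].

For Theorem 2 we use the geometric argument in reverse. Like the worst-case example in [9], our instance consists of jobs of constant work. We nest such jobs recursively, as the gap instances of [1, 4] do, and place the loads on a hyperbola at every level.

### 1.3 Preliminaries

We use dual approximation [6]. Given a guess $d$, the algorithm either certifies $d<OPT$ or returns a schedule of makespan at most $2d$. Appendix C describes the search for $d$. After dividing all times by $d$, we assume $d=1$.

**Definition 4 (Canonical speed [4]).** Let $\gamma_j$ be the smallest positive integer with $t(j,\gamma_j)\le1$, and let $w_j=w(j,\gamma_j)$. A machine with $s_{ij}>0$ is *fast* for $j$ if $s_{ij}\ge\gamma_j$, and *slow* otherwise.

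If $t(j,s_j(M))>1$ for some job, we reject the guess and regard the LP below as infeasible. Otherwise we find each $\gamma_j$ by binary search.

**Observation 5.** For every positive integer $\sigma$ we have $t(j,\sigma)\le\max\{1,w_j/\sigma\}$. If $\sigma<\gamma_j$, then $\sigma<w_j$.

*Proof.* For $\sigma\ge\gamma_j$ the time is at most $1$. For $\sigma<\gamma_j$ we have $\sigma<\sigma\,t(j,\sigma)\le w_j$. ∎

For $s_{ij}>0$, let $p_{ij}=w(j,\max\{s_{ij},\gamma_j\})/s_{ij}$. Thus $p_{ij}=t(j,s_{ij})\le1$ on a fast machine, and $p_{ij}=w_j/s_{ij}$ on a slow one. The *assignment LP* of [4] has one variable $x_{ij}\ge0$ for each such pair, and the constraints

$$\sum_i x_{ij}=1\quad(j\in J),\qquad\qquad \sum_j p_{ij}x_{ij}\le1\quad(i\in M).$$

It is feasible whenever $OPT\le1$. To see this, take an optimal schedule and set $x_{ij}=s_{ij}/s_j(S_j)$ for $i\in S_j$. Since $s_j(S_j)\ge\max\{s_{ij},\gamma_j\}$, monotony gives $p_{ij}x_{ij}\le t(j,s_j(S_j))$.

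The *integrality gap* is the supremum of $OPT/d$ over all instances and all guesses $d$ for which the LP is feasible.

We also need the standard structure of LP vertices. Consider a system $Ay=a$, $y\ge0$, in which every column has one or two nonzero entries. The *support graph* of $y$ has a node for each equation and an edge for each positive variable. A variable that occurs in only one equation gives a loop.

**Observation 6 (cf. [11]).** If $y$ is a vertex, every component of its support graph has at most as many edges as nodes. In any graph with this property, the non-loop edges can be directed so that each node has at most one incoming edge.

*Proof.* The columns of the positive variables are linearly independent, which gives the first claim. After deleting loops, each component is a tree or contains exactly one cycle. Direct a tree away from an arbitrary root. Direct a cycle cyclically, and the rest of its component away from it. ∎

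For an edge directed from $u$ to $v$, we call $u$ the *parent* of $v$, and $v$ a *child* of $u$.

## 2 Description of the Algorithm

In this section the machines are uniform, and we write $s(S)=\sum_{i\in S}s_i$. Restricted identical machines need only a short argument, given in Appendix A.

We first recall the rounding of [4]. It directs the support graph of a vertex of the assignment LP, and runs each job either on its parent or on some of its children. Two obstacles stand in the way of ratio $2$. First, a job's children may be too slow, and many such jobs may have the same parent. Second, a parallel job needs the same amount of time on all its machines, although their remaining loads differ.

We address the first obstacle by changing the LP. Put all jobs and machines into one list of length $N=n+m$, sorted by increasing key. The key of job $j$ is $\gamma_j$, the key of machine $i$ is $s_i$, and jobs precede machines of equal key. Then a machine is slow for a job exactly if it precedes that job in the list.

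We keep the variables $x_{ij}$ only for fast machines. The remaining fraction $z_j$ of job $j$ draws work $w_jz_j$ from a flow along the list. Machine $i$ devotes time $\theta_i$ to this flow and is idle for time $u_i$. The flow leaving position $k$ is $h_k$, and we set $h_0=0$.

**Theorem 7.** Suppose that the following system has a nonnegative solution:

- **(C1)** $z_j+\sum_{i\text{ fast for }j}x_{ij}=1$ for every job $j$.
- **(C2)** $\theta_i+u_i+\sum_{j:\ i\text{ fast for }j}p_{ij}x_{ij}=1$ for every machine $i$.
- **(C3)** For $k=1,\dots,N$, we have $h_k-h_{k-1}=s_i\theta_i$ if position $k$ holds machine $i$, and $h_k-h_{k-1}=-w_jz_j$ if it holds job $j$.

Then a schedule of makespan at most $2$ can be computed in polynomial time.

Every solution $\bar x$ of the assignment LP gives a solution of this system. Keep its values on fast machines, and set

$$z_j=\sum_{i\text{ slow for }j}\bar x_{ij},\qquad\qquad \theta_i=\sum_{j:\ i\text{ slow for }j}\frac{w_j}{s_i}\,\bar x_{ij}.$$

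Let $u_i$ be the slack of machine $i$. Let $h_k$ be the sum of $w_j\bar x_{ij}$ over all pairs with $i$ at a position at most $k$ and $j$ at a position greater than $k$. These values satisfy (C1)–(C3). We may therefore reject the guess if the system is infeasible.

### 2.1 Finding a Partition

The nonnegative solutions of (C1)–(C3) form a polytope. We compute a vertex that **maximizes $h_N$**, and fix it for the rest of the section.

Cut the list after every position $k<N$ with $h_k=0$. The *members* of a piece are its machines with $\theta_i>0$ and its jobs with $z_j>0$. A piece with at least one member is a *pool*. Let $P_1,\dots,P_r$ be the pools in list order.

For a set $S$ of machines, we call $c(S)=\sum_{i\in S}s_i\theta_i$ its *capacity*. No flow enters a pool from the left. Hence, for every position $k$ of a pool $P$, summing (C3) gives

$$c(\{\text{member machines of }P\text{ up to position }k\})\ \ge\sum_{j\in P\text{ up to position }k}w_jz_j. \tag{1}$$

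In particular, every pool has a member machine.

Partition the jobs into three classes:

- $J_1$ contains the jobs with $x_{ij}=1$ for some machine $i$.
- $J_2$ contains the jobs with $z_j=1$.
- $J_3$ contains all other jobs.

**Lemma 8.** In polynomial time we can give each job of $J_3$ either a *target* machine or a pool of which it is the *guest*, such that:

1. The targets are distinct. The target $i$ of job $j$ is fast for $j$ and has $\theta_i=0$.
2. Each pool has at most one guest, and $P_r$ has none.
3. If $j$ is the guest of $P_a$, then every machine in $P_{a+1}$ is fast for $j$.

*Proof.* Every variable occurs in at most two equations, so Observation 6 applies. The support graph has a node for each job, each machine, and each position. Only the variables $u_i$ and $h_N$ can give loops.

Suppose that there is at least one pool. We first show that the component $K$ containing the positions of $P_r$ is a tree once its loops are deleted.

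*Case 1 ($h_N>0$):* The last piece of the list has a member, so it is $P_r$. Then $h_N$ is a loop in $K$. Deleting it leaves a connected graph with fewer edges than nodes, which is a tree.

*Case 2 ($h_N=0$):* Suppose that $K$ has as many edges as nodes. Its columns are independent and vanish outside its rows, so they form an invertible square matrix.

Let $k$ be the last position of $P_r$. There are no members after position $k$, so $h_k=\dots=h_N=0$. Raise these variables to $\varepsilon>0$. This violates only equation (C3) at position $k$, which belongs to $K$. By invertibility, we can restore all equations by changing the variables of $K$ by amounts proportional to $\varepsilon$. These variables are positive, so they stay positive for small $\varepsilon$. This contradicts the maximality of $h_N$. Hence $K$ has fewer edges than nodes and is a tree.

The positions of each pool form a path in the support graph. Contract this path to one node. Contraction removes equally many edges and nodes, so we can still direct the graph as in Observation 6. We choose $P_r$ as the root of its component, so that it has no parent.

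By (C1), each job $j\in J_3$ has degree at least two, and therefore has a child. Choose one. It is either a fast machine or the pool containing $j$. Different jobs choose different children. There are three possibilities:

- The child is a machine $i$ with $\theta_i=0$. It becomes the target of $j$.
- The child is a pool $P$. Then $j$ becomes a guest of $P$, and $j$ is the parent of $P$.
- The child is a member machine $i$ of a pool $P$. Then $j$ also becomes a guest of $P$. Since $i$ already has the parent $j$, the edge $\theta_i$ is directed from $i$ to $P$. Thus $j$ is the parent of the parent of $P$.

Property 1 is immediate. The parent of a pool determines its only possible guest, which gives Property 2. Finally, a guest of $P_a$ either lies in $P_a$ or precedes a machine of $P_a$ in the list. In both cases it precedes every machine of $P_{a+1}$, which gives Property 3. ∎

### 2.2 Constructing a Schedule

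Algorithm 1 summarizes the procedure.

> **Algorithm 1: Dual approximation on uniform machines**
>
> 1. Compute a vertex of (C1)–(C3) that maximizes $h_N$. If there is none, **reject**.
> 2. Determine the pools, the three job classes, the targets, and the guests (Lemma 8).
> 3. In each pool, process the jobs of $J_2$ in list order. Give each a set of unused member machines (Lemma 10).
> 4. Assign each job with a target to that machine.
> 5. For each pool $P_a$ with a guest, assign the guest to an unused member machine of $P_{a+1}$ (Lemma 11).
> 6. Start all jobs of $J_2\cup J_3$ at time $0$. Then let each machine $i$ run its jobs with $x_{ij}=1$ consecutively.

By (C2), the jobs of $J_1$ on machine $i$ take total time at most $1-\theta_i$. A parallel job may therefore occupy this machine for time $1+\theta_i$.

The next lemma is the geometric argument. We need $b=1$ here, and a different value of $b$ in Appendix B.

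**Lemma 9.** Let $b>0$, and let $j$ be a job. Consider $k\ge1$ machines with positive speeds $s_1,\dots,s_k$ for $j$, and numbers $1\ge\theta_1\ge\dots\ge\theta_k>0$. Suppose that

$$\sum_{l=1}^k s_l\theta_l\ \ge\ \frac{w_j}{b}\cdot k\left(1-(1+b)^{-1/k}\right).$$

Then for some $l$, job $j$ takes time at most $1+b\theta_l$ on the machines $1,\dots,l$.

*Proof.* Let $\sigma_l=s_1+\dots+s_l$ and $\rho_l=1+b\theta_l$, and put $\rho_{k+1}=1$. Suppose that $t(j,\sigma_l)>\rho_l$ for all $l\le k$. Since $\rho_l\ge1$, Observation 5 gives $\sigma_l<w_j/\rho_l$. That is, all corners $(\sigma_l,\rho_l)$ of the staircase lie below the hyperbola $\sigma\rho=w_j$.

Summing the area of the staircase in horizontal strips yields

$$b\sum_{l=1}^k s_l\theta_l=\sum_{l=1}^k\sigma_l(\rho_l-\rho_{l+1})<w_j\sum_{l=1}^k\left(1-\frac{\rho_{l+1}}{\rho_l}\right).$$

The inequality is strict because $\rho_k>\rho_{k+1}$. The $k$ ratios have product $1/\rho_1\ge1/(1+b)$. By the AM–GM inequality, their sum is at least $k(1+b)^{-1/k}$. This contradicts the hypothesis. ∎

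Replacing the staircase by an integral would give the threshold $w_j\ln2$ for $b=1$. That is too weak for the cases $k=1$ and $k=2$ of the next proof.

**Lemma 10.** Let $A$ be a set of machines that are slow for $j$ and have $\theta_i>0$. If $c(A)\ge w_j$, we can find in polynomial time a nonempty set $S\subseteq A$ with

$$c(S)<w_j\qquad\text{and}\qquad t(j,s(S))\le1+\theta_i\quad\text{for all }i\in S.$$

*Proof.* By Observation 5, each machine of $A$ has capacity $s_i\theta_i\le s_i<w_j$. Sort $A$ by non-increasing capacity. The shortest prefix of capacity at least $w_j$ then has $k+1$ machines for some $k\ge1$. Let $B$ consist of its first $k$ machines. The omitted machine has the smallest capacity in the prefix, so

$$\frac{k}{k+1}\,w_j\ \le\ c(B)\ <\ w_j.$$

Bernoulli's inequality gives $(1+1/k)^k\ge2$. Hence $2^{-1/k}\ge k/(k+1)$, and

$$k\left(1-2^{-1/k}\right)\le\frac{k}{k+1}.$$

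Now sort $B$ by non-increasing $\theta_i$ and try all its prefixes. By Lemma 9 with $b=1$, one of them meets the time bound. Its capacity is at most $c(B)<w_j$. ∎

### 2.3 Repairing the Schedule

It remains to find room for the guests. The strict inequality in Lemma 10 provides it.

**Lemma 11.** Step 3 of Algorithm 1 places all jobs of $J_2$ and leaves at least one member machine of every pool unused.

*Proof.* Fix a pool $P$, and let $j_1,\dots,j_q$ be its jobs from $J_2$ in list order. If $q=0$, any member machine is unused, so assume $q\ge1$.

When we reach $j_l$, the member machines of $P$ preceding it have capacity at least $w_{j_1}+\dots+w_{j_l}$, by (1). All of them are slow for $j_l$. By induction, the earlier jobs have taken capacity at most $w_{j_1}+\dots+w_{j_{l-1}}$. The unused machines among them therefore satisfy the hypothesis of Lemma 10, and $j_l$ receives a set of capacity less than $w_{j_l}$.

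In total, the jobs take capacity strictly less than $w_{j_1}+\dots+w_{j_q}$. By (1), the pool has at least this capacity, so some member machine remains unused. ∎

*Proof of Theorem 7.* By Lemmas 8 and 11, Step 5 gives every guest its own fast machine, which runs no job of $J_2$. The targets are distinct and are not members of any pool. Thus each machine runs at most one job of $J_2\cup J_3$, and all these jobs can start at time $0$.

On machine $i$, such a job ends by time $1+\theta_i$. For $J_2$ this is Lemma 10, and a job of $J_3$ takes time at most $1$. The jobs of $J_1$ add at most $1-\theta_i$, so the makespan is at most $2$.

The algorithm solves one LP with $O(nm)$ variables and $O(n+m)$ equations. All other steps take polynomial time. ∎

Theorem 7 and Appendices A and C together prove Theorem 1.

## 3 Lower Bounds

### 3.1 The Integrality Gaps

The upper bounds of Theorem 2 follow from Section 2 and Appendices A and B.

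The lower bound $2$ is known [4], and a simple instance shows it in both special models. Take $m$ machines of speed $1$ and $m+1$ jobs with constant time $1$. The LP is feasible for $d=1+1/m$, while $OPT=2$.

For unrelated machines, fix a rational $\lambda$ with $1<\lambda<\lambda^*$. We construct an instance with $OPT>\lambda$ whose LP is feasible for $d=1$.

All jobs have $t(j,\sigma)=1/\sigma$ and rational speeds, so $p_{ij}=1/s_{ij}$. At the end, we multiply all speeds and works by a common denominator. This makes the speeds integral and changes neither the schedules nor the LP. Speeds that we do not specify are zero.

Call a rational $b>0$ *attainable* if, for every rational $\ell\in[0,1]$, there is an instance with a distinguished *root* machine such that:

- the LP has a solution that puts load $\ell$ on the root, and
- every schedule of makespan at most $\lambda$ keeps the root busy for time at least $b\ell$.

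For $\ell=0$, a machine without jobs always suffices. The value $b=1$ is attainable, using one machine and one job with speed $1/\ell$. Every positive rational below an attainable value is also attainable.

For $0<b<\lambda$, define

$$Z(b)=\int_0^1\frac{d\theta}{\lambda-b+b\theta}=\frac1b\ln\frac{\lambda}{\lambda-b}.$$

**Lemma 12.** Let $b<\lambda$ be attainable, and let $z$ be rational with $0<z<\min\{1,Z(b)\}$. Then every positive rational $b'<1/(1-z)$ is attainable.

*Proof.* For an integer $q$, let $\rho_k=\lambda-b+bk/q$ for $k=1,\dots,q$. The Riemann sum $Z_q=\frac1q\sum_k1/\rho_k$ tends to $Z(b)$. Choose $q$ with $Z_q>z$, and set

$$\sigma_k=\frac{z}{Z_q\,\rho_k}<\frac1{\rho_k},\qquad\qquad\sigma_{q+1}=0.$$

A *block* consists of $q$ disjoint instances and one new job. The $k$-th instance witnesses the attainability of $b$ for load $1-k/q$. Call its root $i_k$. The new job has speed $\sigma_k-\sigma_{k+1}>0$ on $i_k$.

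In the LP, we give the new job the remaining time $k/q$ on each $i_k$. This processes the fraction

$$\sum_{k=1}^q\frac kq(\sigma_k-\sigma_{k+1})=\frac1q\sum_{k=1}^q\sigma_k=z.$$

Given $\ell>0$, take $R$ disjoint blocks and a new root. The new root has speed $V=R(1-z)/\ell$ for each of the $R$ new jobs. Assigning their remaining fractions to it produces LP load $R(1-z)/V=\ell$.

Now consider a schedule of makespan at most $\lambda$. We may assume that no job uses a machine of speed zero. The schedule then restricts to each of the smaller instances, so their jobs keep $i_k$ busy for time at least $b(1-k/q)=\lambda-\rho_k$.

Suppose that a new job avoids the new root, and let $k$ be the smallest index such that it uses $i_k$. Its speed is at most $\sigma_k$, so it takes time more than $\rho_k$. This overloads $i_k$.

Hence all $R$ new jobs use the new root. Each has speed at most $V+\sigma_1$, so the root is busy for time at least $R/(V+\sigma_1)$. As $R$ grows, this tends to $\ell/(1-z)>b'\ell$. ∎

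*Proof of Theorem 2.* Let $B\ge1$ be the supremum of the attainable values, and suppose that it is finite.

*Case 1 ($B\ge\lambda$):* Since $Z(b)\to\infty$ as $b\to\lambda$, some attainable $b<\lambda$ has $Z(b)\ge1$. Lemma 12 then applies with $z$ arbitrarily close to $1$. This contradicts $B<\infty$.

*Case 2 ($B<\lambda$):* We claim that $Z(B)\le1-1/B$. Otherwise, choose a rational $z$ with $1-1/B<z<\min\{1,Z(B)\}$. By continuity, some attainable $b$ close to $B$ has $Z(b)>z$. Lemma 12 then yields an attainable value above $B$, which is impossible.

The claim states that $\ln\lambda-\ln(\lambda-B)\le B-1$. Using $\ln y\le y-1$, we obtain

$$\ln\lambda\ \le\ (B-1)+(\lambda-B-1)\ =\ \lambda-2.$$

But $y-\ln y$ is strictly increasing for $y>1$ and equals $2$ at $\lambda^*$. This contradicts $\lambda<\lambda^*$.

Thus some $b>\lambda$ is attainable. Its instance for $\ell=1$ has a feasible LP and no schedule of makespan at most $\lambda$. Letting $\lambda$ tend to $\lambda^*$ completes the proof. ∎

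### 3.2 Excluding an Approximation Scheme

We reduce from the following problem, which we call *grid colouring*. The input is a multigraph whose vertices are distinct points of $\mathbb Z^3$ and whose edges join points at distance one. Each vertex $u$ has a list $H_u\subseteq\{-1,0,1\}$ with $|H_u|=\deg(u)$. An edge colouring is *valid* if the edges at each vertex $u$ use every colour of $H_u$ exactly once.

**Lemma 13.** Deciding whether a valid colouring exists is NP-hard.

The proof is a routine embedding, given in Appendix D.

*Proof of Theorem 3.* Let $\chi(u)=(-1)^{u_1+u_2+u_3}$. Adjacent vertices have opposite signs, so a valid colouring can exist only if

$$\sum_u\sum_{c\in H_u}\chi(u)\,c=0. \tag{2}$$

This condition is easy to test, and we assume that it holds.

*Jobs and machines.* For each vertex $u$ and colour $c\in H_u$, create a job $j=(u,c)$ with vector $v_j=(2u,\chi(u)c)\in\mathbb Z^4$. For each edge $uu'$, create a machine $i$ with vector $a_i=(u+u',0)$. There are $n=2m$ jobs. By $|H_u|=\deg(u)$ and (2),

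$$2\sum_i a_i=\sum_j v_j. \tag{3}$$

We compare vectors lexicographically. This order is preserved under addition. Number the machines so that $a_1\le\dots\le a_m$.

Let $o_1<\dots<o_{18}$ be the vectors $(\pm e_k,c)$, where $e_k$ is a standard basis vector of $\mathbb Z^3$ and $c\in\{-1,0,1\}$. Note that $o_{19-r}=-o_r$. Let $r_{ij}$ be the smallest $r$ with $a_i-v_j\le o_r$, or $19$ if there is none. Define the size

$$\tau_{ij}=17+r_{ij}\in\{18,\dots,36\}.$$

For each job, $\tau_{ij}$ is non-decreasing in $i$.

We claim that a valid colouring exists exactly if the jobs can be assigned to single machines with total size at most $53$ on each.

*From a colouring to an assignment.* If the edge $uu'$ has colour $c$, give its machine the jobs $(u,c)$ and $(u',c)$. Their differences $a_i-v_j$ are $o_r$ and $-o_r$ for some $r$. The load is therefore $34+19=53$.

*From an assignment to a colouring.* Any three jobs have total size at least $54$. Since $n=2m$, every machine $i$ has exactly two jobs $j,j'$. Their ranks $r=r_{ij}$ and $r'=r_{ij'}$ satisfy $r+r'\le19$, so both are at most $18$. Hence

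$$(a_i-v_j)+(a_i-v_{j'})\ \le\ o_r+o_{r'}\ \le\ o_r+o_{19-r}\ =\ 0.$$

By (3), the left-hand sides sum to zero over all machines. Every inequality is therefore tight, which gives $a_i-v_j=o_r$ and $a_i-v_{j'}=-o_r$.

Let $uu'$ be the edge of machine $i$. The vector $u+u'$ has exactly one odd coordinate, so $u+u'-2y=\pm e_k$ forces $y\in\{u,u'\}$. The two differences are opposite, so one job is $(u,c)$ and the other is $(u',c')$. The last coordinates give $\chi(u)c=-\chi(u')c'$, that is, $c=c'$. Give the edge this colour. Every job is assigned once, so the colouring is valid.

*Speeds and processing times.* Set $s_i=3^{m-i}$ and

$$t(j,\sigma)=\min_{1\le l\le m}\ \tau_{lj}\cdot\max\{1,\,s_l/\sigma\}.$$

These numbers have polynomial encoding length. Each term satisfies both monotony conditions, and hence so does the minimum.

If $i$ is the fastest machine of a set $S$, then $s_i\le s(S)<\frac32s_i$. At $\sigma=s(S)$, the term $l=i$ equals $\tau_{ij}$. The terms with $l>i$ are at least $\tau_{lj}\ge\tau_{ij}$. The terms with $l<i$ exceed $18\cdot2\ge\tau_{ij}$. Thus $t(j,s(S))=\tau_{ij}$.

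A job therefore gains nothing from any machine other than its fastest one. It follows that $OPT\le53$ if a valid colouring exists, and $OPT\ge54$ otherwise. ∎

## 4 Conclusion

We lowered the approximation ratio for monotone moldable jobs from $3$ to $2$ on uniform machines, and from $7/3$ to $2$ on restricted identical machines. The integrality gap of the assignment LP is now known in all three models of [4]. On uniform machines, a PTAS would imply P = NP.

### 4.1 Future Work

Our results do not determine the best polynomial-time ratios. We see three natural questions.

- *Where is the threshold for uniform machines?* It lies between $54/53$ and $2$, assuming P ≠ NP. Constraints on several classes of long jobs, as in [9], might give a stronger relaxation.
- *Do small speeds help?* Our reduction uses exponentially large speeds. It does not exclude a PTAS for polynomially bounded speeds.
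- *Can $\lambda^*$ be beaten on unrelated machines?* By Theorem 2, this requires a better lower bound on $OPT$ than the assignment LP.

## A Proof of Theorem 1 for Restricted Identical Machines

We use the rounding framework of [4] with a sharper estimate of the loads. Add slack variables to the assignment LP, compute a vertex, and direct its support graph by Observation 6.

Call a job *fixed* if $x_{ij}=1$ for some machine $i$. Every other job has degree at least two, and therefore has a child. We start it at time $0$ on all its children. These sets are disjoint. Afterwards, each machine runs its fixed jobs, each of which takes time at most $p_{ij}$.

A machine without a parent has load at most $1$. Now let $i$ be a child of a job $j$ that is not fixed, and put $\theta_i=p_{ij}x_{ij}$. The fixed jobs on $i$ take time at most $1-\theta_i$. (If the parent of a machine is a fixed job, that machine runs only fixed jobs and has load at most $1$.) Let $k\ge1$ be the number of children of $j$.

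*Case 1 ($k\ge\gamma_j$):* Job $j$ takes time at most $1$, so the load of $i$ is at most $2$.

*Case 2 ($k<\gamma_j$):* All eligible machines are slow for $j$, and Observation 5 gives $w_j>k$. The LP places total load $w_j$ for this job on its $k$ children and at most one parent. The at most $k$ machines other than $i$ carry at most $1$ each, so $\theta_i\ge w_j-k$. Hence

$$t(j,k)\ \le\ \frac{w_j}{k}\ =\ 1+\frac{w_j-k}{k}\ \le\ 1+\theta_i.$$

Again the load of $i$ is at most $2$. ∎

## B The Upper Bound for Unrelated Machines

This is the rounding of [4] with a tuned threshold. We include it to make Theorem 2 self-contained. Let $b=\lambda^*-1$, so that $\ln(1+b)=b-1$. Direct the support graph of an LP vertex as in Appendix A.

If job $j$ has a parent $i$ with $x_{ij}\ge1/b$, assign it to $i$ alone. It takes time at most $p_{ij}\le b\,p_{ij}x_{ij}$. Such jobs contribute load at most $b$ to any machine.

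For every other job $j$, its children carry a fraction greater than $1-1/b$. For each child $i$, put $\theta_i=p_{ij}x_{ij}\in(0,1]$. The jobs of the first kind load this machine by at most $b(1-\theta_i)$.

If some child is fast, run $j$ there in time at most $1$. Otherwise all $k$ children are slow, and

$$\sum_{i\text{ child of }j}s_{ij}\theta_i\ >\ w_j\left(1-\frac1b\right)\ =\ \frac{w_j}{b}\ln(1+b)\ \ge\ \frac{w_j}{b}\,k\left(1-(1+b)^{-1/k}\right).$$

The last step uses $1-e^{-y}\le y$. Lemma 9 gives a set of children on which $j$ takes time at most $1+b\theta_i$ for each machine $i$ of the set.

Different jobs have disjoint sets of children, so all jobs of the second kind can start at time $0$. Every machine then finishes by time $1+b=\lambda^*$. ∎

## C Searching for the Makespan

Let all numerators and denominators of the processing times be at most $2^L$. Each job must have positive speed on some machine, so $OPT\le n2^L$.

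Bisect the interval $[0,n2^L]$. Its lower end is always $0$ or a rejected guess, and hence below $OPT$. Its upper end is always an accepted guess. Stop when the length is below $2^{-2nL-1}$, which takes $O(nL)$ steps. The schedule for the upper end has a makespan $C$ with

$$C-2\,OPT<2^{-2nL}.$$

Both $C$ and $OPT$ are sums of at most $n$ processing times. For $OPT$, this follows by starting each job of an optimal schedule as early as its predecessors allow. Thus $C-2\,OPT$ is a rational with denominator at most $2^{2nL}$, and so it cannot be positive. ∎

## D Proof of Lemma 13

Even, Itai, and Shamir [3] proved that their restricted timetable problem is NP-complete. In terms of edge colourings, their result implies that the following problem is NP-hard. We are given a bipartite graph with sides $T$ and $C$, and for each $u\in T$ a list $H_u\subseteq\{-1,0,1\}$ of size $\deg(u)$. We must decide whether there is a proper edge colouring with colours $-1,0,1$ in which the edges at each $u\in T$ use colours from $H_u$. We may assume that all degrees are at most three.

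*Giving every vertex a list.* Take two copies of the graph. Join the two copies of each $u\in C$ by $3-\deg(u)$ parallel edges, and give both the list $\{-1,0,1\}$. The result is bipartite, and every list has size equal to the degree. A valid colouring restricts to a solution in either copy. Conversely, given a solution, colour both copies alike and put the missing colours on the new edges.

*Embedding into the grid.* Number the vertices and the edges from $1$. Place vertex $u$ at $(\xi_u,0,0)$, where $\xi_u=6u$ on one side of the bipartition and $\xi_u=6u+1$ on the other. Give the edges at $u$ distinct *columns* from $\{\xi_u-1,\xi_u,\xi_u+1\}$.

Suppose that edge number $e$ joins $u$ and $u'$ and has columns $\alpha$ and $\beta$ at these ends. Replace it by the grid path with corners

$$(\xi_u,0,0),\ (\alpha,0,0),\ (\alpha,e,0),\ (\alpha,e,1),\ (\beta,e,1),\ (\beta,e,0),\ (\beta,0,0),\ (\xi_{u'},0,0).$$

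Each column of the lower plane and each row of the upper plane is used by only one edge, apart from the points of the original vertices. The paths are therefore internally disjoint. Each has odd length, because $\xi_u-\xi_{u'}$ is odd.

Double the second, fourth, and every further even step of each path, and give all inner points the list $\{-1,0,1\}$. A doubled step uses two colours and forces both neighbouring single steps to use the third. Hence all single steps of a path have the same colour, and any choice of that colour extends to the whole path. The grid instance has polynomial size, and it has a valid colouring exactly if the original instance has a solution. ∎
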